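\documentclass[11pt, reqno]{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,bm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\bp}{\bm{p}}
\newcommand{\by}{\bm{y}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\balph}{\bm{\alpha}}
\newcommand{\bgam}{\bm{\gamma}}
\newcommand{\blam}{\bm{\lambda}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mc{A}(\balph)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Rigidity of normalized approximations]{Rigidity and flexibility for accumulation points of normalized approximations}
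\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020: 11J13, 11K60, 37A17}

\begin{abstract}
When $1,\alpha_1,\ldots,\alpha_d$ is a basis of a number field, the vectors $|q|^{1/d}(q\balph-\bp)$ accumulate on a discrete family of dilates of one algebraic hypersurface. We prove the converse, in every dimension and for every irrational $\balph$. In particular, such bases are exactly the vectors for which the origin lies outside the Zariski closure of the accumulation points in the unit cube. For $d\ge2$ we also show that the vectors whose accumulation points satisfy any nontrivial analytic equation form a set of Hausdorff dimension $d^2/(d+1)$. Finally, we construct badly approximable vectors whose accumulation sets have dimension zero, and others whose accumulation sets are thin unions of concentric spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

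Let $d\in\N$ and $\balph\in\R^d$. Dirichlet's theorem identifies $|q|^{-1/d}$ as the natural scale for the errors $q\balph-\bp$. This leads to the \textit{normalized approximations}
\[|q|^{1/d}(q\balph-\bp),\qquad q\in\Z\setminus\{0\},\ \bp\in\Z^d.\]
We write $\cA$ for the set of their accumulation points. A vector $\balph\notin\Q^d$ is badly approximable precisely when $\bm0\notin\cA$. We will say that $\balph$ is of \textit{field type} if $1,\alpha_1,\ldots,\alpha_d$ is a $\Q$-basis of a number field.

Vectors of field type have highly ordered accumulation sets. The subject of this paper is the inverse problem: if $\cA$ has geometric structure, what can be said about $\balph$?

\subsection{Known results}
Dhanda and Haynes \cite{DH} proved that $\cA=\R^d$ for almost every $\balph$. They also determined $\cA$ for vectors of field type when $d\le2$. It is a discrete set for $d=1$, and a discrete union of dilates of an ellipse, or of conjugate hyperbolas, for $d=2$. For larger $d$ it is contained in a discrete union of level sets of a form of degree $d$ (see \cite[Section 6]{DH}, and the earlier work of Adams \cite{Adams} and Hensley \cite[Chapter 7]{Hensley}). The statistics of normalized approximations, for typical vectors and for totally real fields, were studied by Shapira and Weiss \cite{SW}.

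It is suggested in \cite[Section 1.3]{DH} that no comparable structure should be expected for a general vector with $\cA\ne\R^d$. We are not aware of a previous theorem in this direction for $d\ge2$. The results below show in which sense the expectation is correct, and in which sense it fails.

\subsection{Rigidity}
Put $\mc Q=(-1,1)^d$. Our first theorem recognizes vectors of field type from their accumulation points in this one cube. It may be viewed as an analogue in all degrees of Lagrange's characterization of quadratic irrationals.

\begin{theorem}\label{thm.Criterion}
For $d\in\N$ and $\balph\in\R^d\setminus\Q^d$, the following are equivalent.
\begin{itemize}
\item[(i)] The vector $\balph$ is of field type.
\item[(ii)] There is a $\delta>0$ such that $\cA\cap\mc Q$ contains no pair of points $\bgam$, $r\bgam$ with $\bgam\ne\bm0$ and $1<r<1+\delta$.
\item[(iii)] Some real analytic function $F$ on $\mc Q$, with $F(\bm0)\ne0$, vanishes on $\cA\cap\mc Q$.
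\end{itemize}
When these conditions hold, $F$ can be taken to be a polynomial.
\end{theorem}

Thus bad approximability says that the origin is not in the closure of $\cA\cap\mc Q$, while being of field type says that it is not in the Zariski closure. Condition (ii) involves no regularity at all. For example, suppose that $\mc C\subset\R^d$ is bounded away from the origin and meets each ray from the origin at most once. If $\cA\subseteq\bigcup_jr_j\mc C$, with $0<r_j\to\infty$, then $\balph$ is of field type. This gives a converse to the structure theorems of \cite{DH}.

If $F$ is allowed to vanish at the origin, then a second class of vectors appears. These are the vectors which are \textit{singular on average} (the definition is recalled in Section \ref{sec.Notation}).

\begin{theorem}\label{thm.Dimension}
Let $d\ge2$, and let $\mc S$ be the set of $\balph\in\R^d$ for which $\cA$ lies in the zero set of a nonzero real analytic function on $\R^d$. Then every element of $\mc S$ is either of field type or singular on average, and
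\[\dim_H(\mc S)=\frac{d^2}{d+1}.\]
For each line $\mc L$ through the origin, the set $\{\balph:\cA=\mc L\}$ already has this dimension.
\end{theorem}

In particular, if a badly approximable vector is not of field type, then its accumulation points satisfy no nontrivial analytic equation on $\R^d$. For comparison, the vectors with $\cA\ne\R^d$ form a set of dimension $d$ \cite{DH}. The number $d^2/(d+1)$ is the dimension of the set of singular vectors, by theorems of Cheung \cite{Cheung} and Cheung and Chevallier \cite{CC}. Our lower bound uses a tree of rational points of the kind introduced in those papers, with the added requirement of controlling every bounded normalized approximation.

\subsection{Flexibility}
One might hope to replace the hypotheses of Theorem \ref{thm.Criterion} by a bound on the size of $\cA$, or by the assumption that it is a union of ellipses. Our last result rules out both possibilities.

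\begin{theorem}\label{thm.Realization}
For each $d\ge2$ there is a nonempty closed set $Z\subset\R^d\setminus\{\bm0\}$, whose bounded subsets have box dimension zero, with the following property. For every nonempty compact connected set $K\subset\SL_d(\R)$ there is a dense set of badly approximable vectors $\balph$, none of field type, for which
\[\cA=KZ=\{\kappa\bz:\kappa\in K,\ \bz\in Z\}.\]
\end{theorem}

If $K$ is a point then $\cA$ has dimension zero. For $d=2$ it is therefore smaller than the accumulation set of any cubic basis, although it is Zariski dense by Theorem \ref{thm.Dimension}. If $K=\mathrm{SO}_d(\R)$ then $\cA$ is exactly a union of concentric spheres, whose radii form a set of dimension zero. What distinguishes the ellipses in \cite{DH} is that the dilation factors are discrete.

For any norm, the function $\kappa\mapsto\min_{\bz\in Z}\|\kappa\bz\|$ is continuous and positive on $\SL_d(\R)$, with infimum zero. So Theorem \ref{thm.Realization} also recovers the existence of a Hall ray in the $d$-dimensional Lagrange spectrum, which is due to Cheung, Wang and Zhang \cite{CWZ} for $d=2$ and is proved in \cite{Hall} in general.

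Several ideas in our proofs come from elsewhere. The use of condition (ii) is modeled on the classical construction of asymptotic pairs in expansive systems \cite{GH}. The treatment of analytic equations uses the recurrence argument from Furstenberg's proof of the Borel density theorem \cite{Furstenberg}. It is close in spirit to Zeghib's work on invariant submanifolds of algebraic flows \cite{Zeghib}, although our invariant sets need not be manifolds. For Theorem \ref{thm.Realization} we must cancel a drift in $\SL_d(\R)$, which also appears in \cite{CWZ}. We do this with a form of the Solovay--Kitaev commutator argument \cite{DN} which does not use exact inverses (see \cite{BGT} for a different inverse-free version).

Theorem \ref{thm.Criterion} is qualitative, and it gives no bound for the discriminant of the field in terms of $\delta$ or $F$. We also do not address whether, for vectors of field type with $d\ge3$, the accumulation points fill the hypersurfaces on which they lie.

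Section \ref{sec.Notation} collects notation and background. Section \ref{sec.Limit} contains the dynamical statements behind the rigidity results. Theorems \ref{thm.Criterion}--\ref{thm.Realization} are proved, in order, in Sections \ref{sec.Criterion}--\ref{sec.Realization}.

\section{Notation and preliminary results}\label{sec.Notation}

\noindent\textbf{Notation:} Unless otherwise stated, $|\cdot|$ is the sup norm. We use $O$, $\ll$ and $\gg$ in the usual way, and implied constants may always depend on $d$. Put $n=d+1$ and $G=\SL_n(\R)$, and let $X$ be the space of unimodular lattices in $\R^n$. Vectors in $\R^n$ are written as $v=(x,\by)\in\R\times\R^d$, and $e_0=(1,\bm0)$. For $t\in\R$, a row vector $\bb$, and a column vector $\bc$, set
\[a_t=\begin{pmatrix}e^{-dt}&0\\0&e^tI\end{pmatrix},\qquad u(\bb)=\begin{pmatrix}1&\bb\\0&I\end{pmatrix},\qquad \ell(\bc)=\begin{pmatrix}1&0\\\bc&I\end{pmatrix}.\]
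Then
\begin{equation}\label{eqn.Conj}
a_tu(\bb)a_{-t}=u(e^{-nt}\bb)\quad\text{and}\quad a_t\ell(\bc)a_{-t}=\ell(e^{nt}\bc).
\end{equation}
Let $M$ and $P$ be the block diagonal and block lower triangular subgroups of $G$. Every element of $G$ near the identity has the form $u(\bb)p$, with $\bb$ small and $p\in P$ near the identity. Finally, define $\pi(x,\by)=|x|^{1/d}\by$, and note that $\pi(a_tv)=\pi(v)$.

\subsection{The space of lattices}
Put
\[\Lambda_{\balph}=\ell(-\balph)\Z^n=\{(q,\bp-q\balph):q\in\Z,\ \bp\in\Z^d\}.\]
The normalized approximations are the values of $\pi$ at the points of $\Lambda_{\balph}$ with $q\ne0$. Let $\Omega(\balph)$ be the set of limit points in $X$ of $a_t\Lambda_{\balph}$ as $t\to+\infty$. It is closed and invariant under the flow. By Dani's correspondence \cite{Dani}, the forward orbit of $\Lambda_{\balph}$ is bounded if and only if $\balph$ is badly approximable.

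We will use two further standard facts (see \cite{KM}). The flow $a_t$ is mixing. Also, if $U\subseteq\R^d$ and $V\subseteq X$ are nonempty and open, then for all large $t$ there is an $\balph\in U$ with $a_t\Lambda_{\balph}\in V$.

\begin{lemma}\label{lem.Dictionary}
Suppose that $\balph\notin\Q^d$.
\begin{itemize}
\item[(a)] If $\Lambda\in\Omega(\balph)$ and $v\in\Lambda\setminus\{0\}$, then $\pi(v)\in\cA$.
\item[(b)] If $\balph$ is badly approximable, then every point of $\cA$ arises as in (a) from a vector $v=(x,\by)$ with $|x|=1$.
\item[(c)] If $\bm0\in\cA$, then $\cA$ contains a line through the origin.
\end{itemize}
\end{lemma}
\begin{proof}
We first check that a given normalized approximation occurs for only finitely many $q$. Say that $\alpha_1\notin\Q$. If $|q|^{1/d}(q\alpha_1-p_1)=\gamma$, then $(\alpha_1-p_1/q)^d\in\gamma^d\Q$, and different values of $|q|$ give different fractions $p_1/q$. For $d+1$ distinct rationals $r$, the polynomials $(T-r)^d$ span the rational polynomials of degree at most $d$. So $d+1$ values of $|q|$ would give $1,\alpha_1\in\gamma^d\Q$, which is impossible. It follows that $\cA$ is the set of limits of sequences $\pi(v_j)$, with $v_j=(q_j,\by_j)\in\Lambda_{\balph}$ and $|q_j|\to\infty$.

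In (a) we have $v=\lim a_{t_j}v_j$, with $t_j\to\infty$ and $v_j\in\Lambda_{\balph}\setminus\{0\}$. Then $\by_j\to\bm0$, which forces $|q_j|\to\infty$. For (b), given $v_j$ as above, define $t_j$ by $e^{dt_j}=|q_j|$ and pass to a subsequence along which $a_{t_j}\Lambda_{\balph}$ and $a_{t_j}v_j$ converge. For (c), choose $v_j$ so that the nonzero vectors $\pi(v_j)$ tend to $\bm0$ and their directions converge. Since $\pi(kv_j)=k|k|^{1/d}\pi(v_j)$ for $k\in\Z$, the whole limiting line lies in $\cA$.
\end{proof}

\begin{lemma}\label{lem.Short}
Suppose that the forward orbit of $\Lambda\in X$ is bounded and that $\bb\ne\bm0$. Then there are arbitrarily large $t$ for which $a_t\Lambda$ contains a vector $v=(x,\by)$ with $|v|\le n$, $|\pi(v)|\le d/n$, and $\bb\by\ne0$.
\end{lemma}
\begin{proof}
The convex body $|x|+d|\by|\le(nd^d)^{1/n}$ has volume $2^n$. Its points satisfy $|v|\le n$ and, by the inequality of arithmetic and geometric means, $|\pi(v)|\le d/n$. By Minkowski's theorem it contains $a_tv_t$ for some nonzero $v_t=(x_t,\by_t)\in\Lambda$.

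Suppose that $\bb\by_t=0$ for all $t\ge t_0$. Then these $v_t$ span a subspace $V$ of dimension $k\le d$. Since $\by_t\to\bm0$ and $\Lambda$ is discrete, we have $e_0\in V$. The covolume of $a_t(\Lambda\cap V)$ is therefore proportional to $e^{(k-1-d)t}$, which tends to zero. This contradicts the boundedness of the orbit.
\end{proof}

\subsection{Algebraic lattices}
Call $\Lambda\in X$ \textit{algebraic} if $\gamma\Lambda=\Lambda$ for some $\gamma\in M$ whose characteristic polynomial is irreducible over $\Q$. This property is preserved by the action of $M$.

The centralizer $C$ of such a $\gamma$ in $G$ is $\R[\gamma]\cap G$. It is abelian and contains every $a_t$, and $C\Lambda$ is compact by Dirichlet's unit theorem. Hence the closure of $\{a_t\Lambda:t\in\R\}$ is a compact torus $S\Lambda$, for a closed connected subgroup $S$ of $C$. All points of this torus are algebraic, and each is a limit point of $a_t\Lambda$ in both time directions.

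\begin{lemma}\label{lem.Algebraic}
\begin{itemize}
\item[(a)] Suppose that $a_T\Lambda=p\Lambda$, where $T\ge1$ and $p\in P$ lies in a small enough neighborhood of the identity, depending only on $d$. Then $p^{-1}a_T$ has irreducible characteristic polynomial, and the orbit closure of $\Lambda$ contains an algebraic lattice.
\item[(b)] If $u(\bb)\Lambda_{\balph}$ is algebraic for some $\bb$, then $\balph$ is of field type.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the matrix $\gamma=p^{-1}a_T$ stabilizes $\Lambda$ and has the form $\left(\begin{smallmatrix}\lambda&0\\\bc&E\end{smallmatrix}\right)$, where all eigenvalues of $E$ have modulus greater than $1$. A nonconstant monic factor in $\Z[T]$ of its characteristic polynomial has constant term $\pm1$, so it has a root of modulus at most $1$. There is only one such root, counted with multiplicity, and so the polynomial is irreducible. With $\bc'=(E-\lambda I)^{-1}\bc$ we have $\ell(\bc')\gamma\ell(-\bc')\in M$. Hence $\Lambda'=\ell(\bc')\Lambda$ is algebraic, and $a_{-t}\Lambda=\ell(-e^{-nt}\bc')a_{-t}\Lambda'$ accumulates at $\Lambda'$ as $t\to\infty$.

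In (b), the matrix $u(\bb)\ell(-\balph)$ sends $(1,\balph)$ to $e_0$. So $(1,\balph)$ is an eigenvector of an integer matrix with irreducible characteristic polynomial. Its coordinates lie in the field of degree $n$ generated by the eigenvalue. The rational linear forms vanishing at $(1,\balph)$ make up a proper invariant subspace, which must be zero.
\end{proof}

For $d\ge2$ the matrix $a_T$ has a repeated eigenvalue, so part (a) shows that the flow has no periodic orbits. The tori $S\Lambda$ then have dimension at least $2$.

\subsection{Hausdorff dimension}
A vector $\balph$ is \textit{singular on average} if, for each compact subset of $X$, the proportion of $t\in[0,T]$ for which $a_t\Lambda_{\balph}$ lies in that subset tends to zero as $T\to\infty$. We need the following special case of a theorem of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}.

\begin{theorem}\label{thm.KKLM}
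The vectors in $\R^d$ which are singular on average form a set of Hausdorff dimension at most $d^2/(d+1)$.
\end{theorem}

\section{Analysis of limit sets}\label{sec.Limit}

The matrices $u(\bb)$ move normalized vectors radially. Indeed, if $v=(x,\by)$ and $x\ne0$, then
\begin{equation}\label{eqn.Radial}
\pi(u(\bb)v)=\left|1+\frac{\bb\by}{x}\right|^{1/d}\pi(v).
\end{equation}
We will show that $\Omega(\balph)$ detects this motion unless $\balph$ is of field type. We use the following consequence of \eqref{eqn.Conj}. If $\Lambda'=u(\bb)p\Lambda$ with $p\in P$, then
\begin{equation}\label{eqn.Back}
a_{-s}\Lambda'=u(e^{ns}\bb)\,(a_{-s}pa_s)\,a_{-s}\Lambda,
\end{equation}
and $a_{-s}pa_s\to1$ as $p\to1$, uniformly for $s\ge0$.

\begin{lemma}\label{lem.Isolation}
Suppose that $\balph$ is not of field type and that $\Omega(\balph)$ contains an algebraic lattice. Then there are an algebraic $\Lambda\in\Omega(\balph)$ and a $\bb\ne\bm0$ with $u(\bb)\Lambda\in\Omega(\balph)$.
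\end{lemma}
\begin{proof}
Let $\Lambda_0\in\Omega(\balph)$ be algebraic, and let $\mc T\subseteq\Omega(\balph)$ be its orbit closure. Choose $t_k\to\infty$ with $a_{t_k}\Lambda_{\balph}=u(\bb_k)p_k\Lambda_0$, where $\bb_k\to\bm0$ and $p_k\to1$ in $P$.

If $e^{nt_k}\bb_k$ had a bounded subsequence, then \eqref{eqn.Back} with $s=t_k$ would give $\Lambda_{\balph}\in u(\bb)\mc T$ for some $\bb$. This is excluded by Lemma \ref{lem.Algebraic}(b). So for large $k$ there is an $s_k\ge0$ with $|e^{ns_k}\bb_k|=1$, and $t_k-s_k\to\infty$. Take $s=s_k$ in \eqref{eqn.Back} and pass to a convergent subsequence.
\end{proof}

\begin{lemma}\label{lem.Hull}
Suppose that $\balph$ is not of field type and that $\Omega=\Omega(\balph)$ carries an $a_t$-invariant probability measure. Then there are $\Lambda\in\Omega$ and $\bb\ne\bm0$ with the following property. If $f$ is real analytic on a neighborhood of $\Lambda$ in $X$, and vanishes at the points of $\Omega$ in that neighborhood, then $f(u(s\bb)\Lambda)=0$ for all sufficiently small $s\in\R$.
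\end{lemma}
\begin{proof}
Let $\mu$ be an ergodic invariant probability measure on $\Omega$. By continuity it is also ergodic for $\{a_t:t\in\Q\}$. Let $k$ be the least dimension of an embedded real analytic submanifold of $X$ with positive measure, and let $Y$ be such a submanifold.

In a connected chart, the zeros of a nonzero analytic function $f$ are covered by the countably many hypersurfaces $\{\partial^\nu f=0,\ \nabla\partial^\nu f\ne0\}$. The minimality of $k$ therefore gives:
\begin{itemize}
\item[$(*)$] An analytic function on a connected $k$-dimensional analytic submanifold which vanishes on a set of positive measure vanishes identically.
\end{itemize}
Applying $(*)$ to local defining equations, we see that two $k$-dimensional analytic submanifolds have the same tangent space at almost every point of their intersection.

The manifolds $a_tY$, $t\in\Q$, cover a set of full measure. So at almost every $\Lambda$ they determine a tangent space $\mathfrak h_\Lambda\Lambda$, where $\mathfrak h_\Lambda$ is a subspace of the Lie algebra of $G$, and
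\[\mathfrak h_{a_t\Lambda}=\mathrm{Ad}(a_t)\mathfrak h_\Lambda\quad\text{for}\quad t\in\Q.\]
Since $\mathrm{Ad}(a_t)$ is diagonalizable with positive eigenvalues, each of its orbits in the Grassmannian converges to a fixed point as $t\to\infty$. By Poincar\'e recurrence, $\mathfrak h_\Lambda$ is almost surely a fixed point. By ergodicity it is almost surely equal to one $\mathrm{Ad}(a_t)$-invariant subspace $\mathfrak h$.

Replace $Y$ by a connected coordinate patch of positive measure. By $(*)$, its tangent space at \textit{every} point $\Lambda$ is $\mathfrak h\Lambda$. Thus $Y$ agrees near each of its points $\Lambda$ with $\exp(V)\Lambda$, where $V$ is a small ball about $0$ in $\mathfrak h$. We shrink $Y$ to one such set, of positive measure. There are now two cases.

\noindent\textbf{Case 1:} The space $\mathfrak h$ contains the generator of a subgroup $\{u(s\bb):s\in\R\}$ with $\bb\ne\bm0$. Choose $\Lambda\in Y$ in the support of $\mu|_Y$. A function $f$ as in the statement vanishes on a subset of positive measure of a small connected neighborhood of $\Lambda$ in $Y$. By $(*)$ it vanishes on the whole neighborhood, which contains $u(s\bb)\Lambda$ for small $s$.

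\noindent\textbf{Case 2:} Otherwise $\mathfrak h$, being a sum of eigenspaces of $\mathrm{Ad}(a_t)$ restricted to it, lies in the Lie algebra of $P$. Any two points of $Y$ then differ by an element of $P$ near the identity. By recurrence, some point of $Y\cap\Omega$ returns to $Y$ at a time $T\ge1$. Lemma \ref{lem.Algebraic}(a) shows that $\Omega$ contains an algebraic lattice. Take $\Lambda$ and $\bb$ from Lemma \ref{lem.Isolation}, and let $S\Lambda$ be the orbit closure of $\Lambda$.

Given $f$, put $\Phi(g,s)=f(u(s\bb)g\Lambda)$, for $(g,s)$ in a small connected product neighborhood of $(1,0)$ in $S\times\R$. If $\Phi$ is not identically zero, then $\Phi=s^j\Psi$ for some $j\ge0$, with $\Psi$ analytic and $\Psi(\cdot,0)$ not identically zero. For each $g$ in the domain there are $t_i\to\infty$ and $g_i\to g$ with $a_{t_i}\Lambda=g_i\Lambda$. Then
\[u(e^{-nt_i}\bb)g_i\Lambda=a_{t_i}u(\bb)\Lambda\in\Omega,\]
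so $\Psi(g_i,e^{-nt_i})=0$ for large $i$. Hence $\Psi(g,0)=0$ for every $g$, a contradiction. Therefore $\Phi$ vanishes identically, and we take $g=1$.
\end{proof}

\section{Proof of Theorem \ref{thm.Criterion}}\label{sec.Criterion}

\noindent\textbf{(i) implies (ii) and (iii):} This is the standard norm form argument (cf. \cite[Section 6]{DH}). Let $\sigma_0=\mathrm{id},\sigma_1,\ldots,\sigma_d$ be the embeddings of the field, and let $\alpha_0^*,\ldots,\alpha_d^*$ be the basis dual to $1,\alpha_1,\ldots,\alpha_d$ under the trace form. For $\xi=q\alpha_0^*+\sum_ip_i\alpha_i^*$ and $\by=\bp-q\balph$ we have
\[\sigma_j(\xi)=q\delta_{j0}+\sum_{i=1}^dy_i\sigma_j(\alpha_i^*).\]
Define the real form $N(\by)=\prod_{j=1}^d\sum_{i=1}^dy_i\sigma_j(\alpha_i^*)$. If $|q|\to\infty$ and $\pi(q,\by)\to\bgam$, then the absolute value of the norm of $\xi$ tends to $|N(\bgam)|$. These norms are nonzero rationals with a common denominator. So $|N|$ takes only finitely many values $c_1,\ldots,c_k$ on $\cA\cap\mc Q$, all of them positive. Condition (ii) follows by homogeneity, and (iii) holds with $F=\prod_j(N^2-c_j^2)$.

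\noindent\textbf{(ii) implies (i):} By Lemma \ref{lem.Dictionary}(c) we have $\bm0\notin\cA$, so $\Omega=\Omega(\balph)$ is compact and nonempty. We claim that it contains no pair $\Lambda$, $u(\bb)\Lambda$ with $\bb\ne\bm0$.

If it did, then it would contain $a_t\Lambda$ and $u(e^{-nt}\bb)a_t\Lambda$ for all $t$. Take $t$ large and $v=(x,\by)\in a_t\Lambda$ as in Lemma \ref{lem.Short}. Since $|\pi(v)|$ is bounded away from zero and $|\by|\le n$, so is $|x|$ bounded away from zero. By Lemma \ref{lem.Dictionary}(a) and \eqref{eqn.Radial}, the set $\cA\cap\mc Q$ contains $\pi(v)$ and $r\pi(v)$, with $r\ne1$ arbitrarily close to $1$. This contradicts (ii), and the claim follows.

By compactness there are $\Lambda_k\in\Omega$ and $T_k\ge1$ with $a_{T_k}\Lambda_k=u(\bb_k)p_k\Lambda_k$, where $\bb_k\to\bm0$ and $p_k\to1$ in $P$. If infinitely many $\bb_k$ were nonzero, we could apply \eqref{eqn.Back} with $|e^{ns}\bb_k|=1$ and pass to the limit, contradicting the claim. So $\bb_k=\bm0$ for large $k$, and Lemma \ref{lem.Algebraic}(a) shows that
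\begin{equation}\label{eqn.Contains}
\Omega(\balph)\text{ contains an algebraic lattice.}
\end{equation}
The claim and Lemma \ref{lem.Isolation} now give (i).

\noindent\textbf{(iii) implies (i):} Again $\bm0\notin\cA$, so $\Omega(\balph)$ is compact and carries an invariant probability measure. Suppose that (i) fails, and take $\Lambda$ and $\bb$ from Lemma \ref{lem.Hull}. By Lemma \ref{lem.Short} there is a $v=(x,\by)\in\Lambda$ with $\pi(v)\in\mc Q$ and $\bb\by\ne0$. We have $x\ne0$, because $\pi(v)\in\cA$.

For $g$ near the identity put $f(g\Lambda)=F(\pi(gv))$. This function is analytic, and it vanishes on $\Omega(\balph)$ by Lemma \ref{lem.Dictionary}(a). Lemma \ref{lem.Hull} and \eqref{eqn.Radial} give $F(r\pi(v))=0$ for all $r$ near $1$. Analytic continuation along the segment from $\pi(v)$ to the origin gives $F(\bm0)=0$. This contradiction completes the proof of Theorem \ref{thm.Criterion}.

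\section{Proof of Theorem \ref{thm.Dimension}}\label{sec.Dimension}

\noindent\textbf{Upper bound for Hausdorff dimension:} Let $F$ be analytic on $\R^d$ and vanish on $\cA$. Suppose that $\balph$ is neither of field type nor singular on average; in particular $\balph\notin\Q^d$. Some weak-$*$ limit of the time averages along the forward orbit of $\Lambda_{\balph}$ is nonzero. It is a finite invariant measure carried by $\Omega(\balph)$, so we may take $\Lambda$ and $\bb$ from Lemma \ref{lem.Hull}.

As in the previous section, $F$ vanishes on the line $\R\by$ for every $(x,\by)\in\Lambda$ with $x\ne0$ and $\bb\by\ne0$. The directions of the vectors of a lattice are dense in the sphere, so these lines are dense in $\R^d$, and $F=0$. This proves the first assertion of the theorem. There are only countably many vectors of field type, so Theorem \ref{thm.KKLM} gives $\dim_H(\mc S)\le d^2/(d+1)$.

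\noindent\textbf{Lower bound for Hausdorff dimension:} For the rest of this section $|\cdot|$ denotes the Euclidean norm. Write $\mc L=\R\bm e$ with $|\bm e|=1$. We begin with a supply of lattice directions close to $\bm e$.

\begin{lemma}\label{lem.Directions}
For each $\delta\in(0,1)$ there is a $c\in(0,1)$ with the following property. Let $L$ range over a compact set of unimodular lattices in $\R^d$, let $W$ be sufficiently large in terms of $\delta$ and this set, and put $h=W^{-1/(d-1)}$. Then $L$ has at least $cW^d$ primitive vectors $\bw$ which make an angle less than $\delta$ with $\bm e$, and satisfy $cW\le|\bw|\le2W$ and
\begin{equation}\label{eqn.Good}
\dist(\blam,\R\bw)\ge ch\max\{1,W/|\blam|\}^{1/d}\quad\text{for all}\quad\blam\in L\setminus\R\bw.
\end{equation}
\end{lemma}
\begin{proof}
It is important that the constants below depend only on $d$ and $\delta$. Call a unit vector $\bom$ good if
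\[\dist(\blam,\R\bom)>c_1h(W/|\blam|)^{1/d}\quad\text{for all }\blam\in L\text{ with }0<|\blam|\le2W.\]
For large $W$, the set of unit vectors which are not good has measure
\[\ll c_1^{d-1}W^{-1/d}\sum_{0<|\blam|\le2W}|\blam|^{1/d-d}\ll c_1^{d-1}.\]
Choose $c_1$ so that at least half of the cap of angular radius $\delta/2$ about $\bm e$ is good.

For each good $\bom$ in this cap, Minkowski's theorem gives a primitive $\bw\in L$ with $0\le\bw\cdot\bom\le W$ and $\dist(\bw,\R\bom)\ll h$. Then $|\bw|\le2W$, and goodness forces $|\bw|\gg W$. The angle between $\bw$ and $\bom$ is $O(h/W)$. So each $\bw$ arises from a set of $\bom$ of measure $O(W^{-d})$, and we obtain $\gg W^d$ vectors.

The bound on the angle also shows that, for a small constant $c_2$,
\begin{equation}\label{eqn.GoodShort}
\dist(\blam,\R\bw)\ge\tfrac12c_1h(W/|\blam|)^{1/d}\quad\text{if}\quad0<|\blam|\le c_2W.
\end{equation}
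Finally, let $\blam\in L\setminus\R\bw$ and put $D=\dist(\blam,\R\bw)$. The planar lattice $\Z\blam+\Z\bw$ has covolume at most $2WD$. So it has a nonzero vector whose components along and perpendicular to $\bw$ are at most $c_2W/2$ and $4D/c_2$. This contradicts \eqref{eqn.GoodShort} unless $D\gg h$. Together these two bounds give \eqref{eqn.Good}.
\end{proof}

For a primitive vector $v=(q,\bp)\in\Z^n$ with $q>0$, put $\bth_v=\bp/q$. The map
\[(m,\bm a)\mapsto q^{1/d}(\bm a-m\bth_v)\]
has kernel $\Z v$ on $\Z^n$, and its image is a unimodular lattice $L_v\subset\R^d$.

Let $R\ge3$ be an integer, take $c$ from Lemma \ref{lem.Directions} with $\delta=R^{-2}$, and set
\[A=2(4R^3/c)^d\quad\text{and}\quad\eta(R)=c(2A)^{1/d-1}.\]
Say that $v$ is of \textit{class} $R$ if $L_v$ has a primitive vector $\bz$ such that $\eta(R)\le|\bz|<1$, the angle between $\bz$ and $\bm e$ is less than $R^{-2}$, and all vectors of $L_v\setminus\Z\bz$ have length at least $4R$. The lattices $L_v$ of a given class lie in a compact set. Let $r=r(R)$ be a large integer, increasing with $R$, and put $W=(r/A)^{1-1/d}$, so that $h=(A/r)^{1/d}$.

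Suppose that $Q\le q\le2Q$, and that $v$ is of class $R$ or $R-1$, or that $v=e_0$. A \textit{child} of $v$ is a vector $v'=(q',\bp')\in\Z^n$, with $rQ\le q'\le2rQ$, whose image in $L_v$ is one of the vectors $\bw$ from Lemma \ref{lem.Directions}. If $r$ is large enough then the number of children is at least
\begin{equation}\label{eqn.Children}
cW^d\cdot r/4=\tfrac14cA^{1-d}r^d\ge r^{d-1/R}.
\end{equation}
Since $\bw$ is primitive, the pair $v,v'$ extends to a basis of $\Z^n$. Also
\begin{equation}\label{eqn.Step}
\bth_{v'}-\bth_v=\frac{q^{-1/d}\bw}{q'},\quad\text{so}\quad|\bth_{v'}-\bth_v|\le4r^{-1/d}q^{-1-1/d}.
\end{equation}
If $(m,\bm a)\in\Z^n$ has image $\blam$ in $L_v$, then
\begin{equation}\label{eqn.Error}
\bm a-m\bth_{v'}=q^{-1/d}\left(\blam-\frac m{q'}\bw\right).
\end{equation}
We draw two conclusions from this formula.

First, $v'$ is of class $R$. The intersection $L_{v'}\cap\R\bw$ is generated by the image of $-v$, namely $\bz'=(q'/q)^{1/d-1}\bw$. Since $r/2\le q'/q\le2r$, we have $\eta(R)\le|\bz'|\le4A^{1/d-1}<1$. By \eqref{eqn.Good}, the other vectors of $L_{v'}$ have length at least $(r/2)^{1/d}ch\ge4R$. Notice that $v'$ determines $\bz'$, and hence determines $v$, because $0<q<q'$.

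Second, suppose that $v$ is of class $R$ or $R-1$, that $q\le m\le q'$, and that
\[\bgam=m^{1/d}(\bm a-m\bth_{v'})\quad\text{satisfies}\quad|\bgam|\le R.\]
We claim that
\begin{equation}\label{eqn.NearLine}
\dist(\bgam,\mc L)\ll1/R.
\end{equation}
This is clear if $\blam\in\R\bw$. Otherwise \eqref{eqn.Good} and \eqref{eqn.Error} give
\[R\ge c\left(\frac{AmW}{rq|\blam|}\right)^{1/d},\quad\text{and so}\quad\left|\frac m{q'}\bw\right|\le\frac{4mW}{rq}\le\frac{|\blam|}{2R^2}.\]
It follows that $|\blam|\le2R<4(R-1)$, so $\blam\in\Z\bz$. It also follows that the angle between $\bgam$ and $\blam$ is $O(R^{-2})$. This proves \eqref{eqn.NearLine}.

Now choose nondecreasing integers $R_k\to\infty$, with $R_0=3$ and $R_{k+1}\le R_k+1$. Put $r_k=r(R_k)$, $Q_0=1$, and $Q_{k+1}=r_kQ_k$. By letting $R_k$ increase slowly enough we can ensure that
\begin{equation}\label{eqn.Slow}
\log r_k+\log(1/\eta(R_{k-1}))=o(\log Q_k).
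\end{equation}
Starting from $v_0=e_0$, form the tree of sequences $(v_k)$ in which $v_{k+1}$ is a child of $v_k$, with parameters $R_k$ and $Q_k$. Let $q_k$ be the first coordinate of $v_k$. By \eqref{eqn.Step}, each infinite branch has a limit $\balph=\lim\bth_{v_k}$, and uniformly in the branch
\begin{equation}\label{eqn.Tail}
|\balph-\bth_{v_k}|=o\big(q_k^{-1-1/d}\big).
\end{equation}
Since $\bth_{v_k}$ is not eventually constant, this implies that $\balph\notin\Q^d$ and that $\bm0\in\cA$. For $q_k\le m\le q_{k+1}$, replacing $\balph$ by $\bth_{v_{k+1}}$ changes $m^{1/d}(\bm a-m\balph)$ by $o(1)$. So \eqref{eqn.NearLine} shows that $\cA\subseteq\mc L$, and equality follows from Lemma \ref{lem.Dictionary}(c).

Divide mass equally among the children of each vertex, and let $\nu$ be the resulting probability measure on the set of limits. Each vector at level $k$ determines its ancestors, so by \eqref{eqn.Children} it has mass at most $Q_k^{-d+o(1)}$. Two distinct vectors $v,\tilde v$ at level $k$ satisfy
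\[|\bth_v-\bth_{\tilde v}|\ge\eta(R_{k-1})(2Q_k)^{-1-1/d},\]
because $\tilde v$ has nonzero image in $L_v$. Let $B$ be a ball of radius $\rho$, with $Q_{k+1}^{-1-1/d}\le\rho\le Q_k^{-1-1/d}$. By \eqref{eqn.Slow} and \eqref{eqn.Tail}, the branches with limit in $B$ pass through $Q_k^{o(1)}$ vectors at level $k$. Therefore
\[\nu(B)\le Q_k^{-d+o(1)}=\rho^{\,d^2/(d+1)+o(1)}.\]
The mass distribution principle \cite[Section 4.1]{Falconer} completes the proof of Theorem \ref{thm.Dimension}.

\section{Proof of Theorem \ref{thm.Realization}}\label{sec.Realization}

Identify $\SL_d(\R)$ with $H=\{\mathrm{diag}(1,m)\}\subset M$, so that $\pi(mv)=m\pi(v)$. An element $f\in M$ near the identity can be written uniquely as $a_s\bar f$, with $\bar f\in H$. Give $G$ a left invariant Riemannian metric, and $H$ the induced Riemannian metric. Let $B(\theta)$ be the closed ball of radius $\theta$ about the identity in $G$. The \textit{size} of an element is its distance from the identity. Size is subadditive under multiplication.

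Since the flow has no periodic orbits, we will work with orbit segments which nearly close up modulo $H$. We first explain how to join segments.

\begin{lemma}\label{lem.Shadow}
Let $\Lambda_i\in X$ and $T_i>0$, for $i\ge1$, be finite or infinite sequences with $a_{T_i}\Lambda_i\in B(\theta_i)\Lambda_{i+1}$. Put $t_0=0$ and $t_i=T_1+\cdots+T_i$, and suppose that $\Theta=\sum\theta_i$ is sufficiently small. Then there are a vector $\bc$, with $|\bc|\ll\Theta e^{-nt_1}$, and elements $f_i\in M$ such that
\[a_t\ell(\bc)\Lambda_1\in B(\delta(t))\,f_i\,a_{t-t_{i-1}}\Lambda_i\quad\text{for}\quad t_{i-1}\le t\le t_i,\]
where $\delta(t)\ll\sum_j\theta_je^{-n|t-t_j|}$. Moreover $f_1=1$, the element $f_{i+1}f_i^{-1}$ has size $O(\theta_i)$, and $f_i$ depends only on the first $i$ segments.
\end{lemma}
\begin{proof}
Set $\bb_1=\bm0$ and $f_1=1$, and define $\Lambda_i'=u(\bb_i)f_i\Lambda_i$ inductively, as follows. We have
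\[a_{T_i}\Lambda_i'=u(e^{-nT_i}\bb_i)\,g_i\,f_i\Lambda_{i+1},\]
with $g_i$ of size $O(\theta_i)$. The map $(\bc,\bb,f)\mapsto\ell(-\bc)u(\bb)f$, with $f\in M$, is a diffeomorphism near the identity. So we can write
\[u(e^{-nT_i}\bb_i)g_i=\ell(-\bc_i)u(\bb_{i+1})f_{i+1}f_i^{-1},\]
where $\bc_i$, $\bb_{i+1}-e^{-nT_i}\bb_i$, and the size of $f_{i+1}f_i^{-1}$ are all $O(\theta_i)$. In particular $\bb_i$ and $f_i$ stay within $O(\Theta)$ of their initial values. Now $\Lambda_{i+1}'=\ell(\bc_i)a_{T_i}\Lambda_i'$. With $\bc=\sum_je^{-nt_j}\bc_j$ we obtain
\[a_t\ell(\bc)\Lambda_1=\ell\Big(\sum_{j\ge i}e^{n(t-t_j)}\bc_j\Big)\,u\big(e^{-n(t-t_{i-1})}\bb_i\big)\,f_i\,a_{t-t_{i-1}}\Lambda_i,\]
which gives the result.
\end{proof}

\noindent\textbf{Alphabets of loops:} Fix $\Lambda_*\in X$ and a small $\epsilon>0$. An $\epsilon$-\textit{loop} based at $\Lambda_*$ is a triple $(\Lambda,T,m)$, with $m\in H$ and $T\ge\log(1/\epsilon)$, such that
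\[\Lambda\in B(\epsilon^3)\Lambda_*\quad\text{and}\quad a_T\Lambda\in B(\epsilon^3)m\Lambda_*.\]
We call $m$ its \textit{holonomy} and $\{a_t\Lambda:0\le t\le T\}$ its \textit{trace}. The holonomy $m(w)$ of a word $w$ in such loops is the product $m_1m_2\cdots$ of the holonomies of its letters. To \textit{follow} the word is to form the sequence of segments with initial points $m_1\cdots m_{i-1}\Lambda_i$ and durations $T_i$. As long as the partial products stay bounded, this sequence has errors $\theta_i\ll\epsilon^3$.

For each $j\in\N$ fix a $2^{-j-3}$-dense subset $\Sigma_j$ of the ball of radius $2^{-j}$ about the identity in $H$. We may assume that $1\in\Sigma_j$ and that the cardinality of $\Sigma_j$ is bounded. An $\epsilon$-\textit{alphabet} is a family of $\epsilon$-loops with a common base point, indexed by the pairs $(j,\sigma)$ with $\epsilon\le2^{-j}\le\epsilon^{0.4}$ and $\sigma\in\Sigma_j$, in which the loop indexed by $(j,\sigma)$ has holonomy within $\epsilon$ of $\sigma$. It has $O(\log(1/\epsilon))$ letters. We single out one letter $\beta$ with $\sigma=1$. By mixing, $\epsilon$-alphabets exist for every small $\epsilon$.

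\begin{lemma}\label{lem.Refine}
Let $\epsilon$ be sufficiently small, and suppose that we are given an $\epsilon$-alphabet, with durations at most $T$ and with union of traces $\Omega$. Then there is an $\epsilon^{1.1}$-alphabet, based at the midpoint of the trace of $\beta$, with durations $O(T\log^2(1/\epsilon))$ and with traces contained in $B(\epsilon^{0.4})\Omega$.
\end{lemma}
\begin{proof}
Write $L=\log(1/\epsilon)$. We first observe:
\begin{itemize}
\item[$(\dagger)$] Every $g\in H$ of size $\rho\le\epsilon^{0.4}/2$ is within $8\epsilon$ of the holonomy of a word of length $O(L)$, the sizes of whose letters have sum $O(\rho)$.
\end{itemize}
Indeed, if $\rho\ge8\epsilon$ and $2^{-j-1}<\rho\le2^{-j}$, then some letter has holonomy $m$ within $2^{-j-3}+\epsilon\le2^{-j-2}$ of $g$. Replace $g$ by $m^{-1}g$, whose size is at most $\rho/2$, and repeat.

Next we show that any $g\in H$ of size at most $8\epsilon$ can be approximated to within $O(\epsilon^{1.2})$. The Lie algebra of $H$ has a basis of commutators $[X_i,Y_i]$. For each $i$, each sign $\pm$, and each power of two $\tau\in[\epsilon^{1.2},\epsilon^{0.9}]$, use $(\dagger)$ to choose words $w$, $w'$, $w''$ with holonomies within $8\epsilon$ of
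\[\exp(\pm\sqrt\tau X_i),\qquad\exp(\sqrt\tau Y_i),\qquad m(ww')^{-1},\]
respectively. Then, as matrices,
\[m(ww'w'')=I+O(\epsilon)\quad\text{and}\quad m(w'ww'')=m(ww'w'')\mp\tau[X_i,Y_i]+O(\epsilon^{1.35}).\]
For each of the $O(L)$ triples $(i,\pm,\tau)$, select either $ww'w''$ or $w'ww''$, and concatenate the selected words. The resulting holonomy is
\[I+E+\sum\mp\tau[X_i,Y_i]+O(\epsilon^{1.3}),\]
where the sum is over the triples for which the second word was selected. Here $E$ is the sum of all the matrices $m(ww'w'')-I$, so it does not depend on the selection. The matrix $g-I-E$ is $O(\epsilon L)$. Its trace is $O(\epsilon^2L)$, since all holonomies have determinant $1$. Using binary expansions, we can therefore select the words so that the holonomy is $g+O(\epsilon^{1.2})$.

Now let $\sigma\in H$ have size at most $(\epsilon^{1.1})^{0.4}=\epsilon^{0.44}$. Apply $(\dagger)$ to $m(\beta)^{-1}\sigma$, and correct the error as above. This gives a nonempty word $w_\sigma$ of length $O(L^2)$, for which $m(\beta w_\sigma)$ is within $O(\epsilon^{1.2})$ of $\sigma$. All partial products of $\beta w_\sigma\beta$ have size $O(\epsilon^{0.44})$.

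Follow $\beta w_\sigma\beta$ and apply Lemma \ref{lem.Shadow}, with $\Theta\ll\epsilon^3L^2$. Consider the resulting orbit between the middle of the first copy of $\beta$ and the middle of the last. At these two times $\delta(t)\ll\Theta\epsilon^{n/2}\ll\epsilon^4$. So, if $\Lambda_*'$ is the midpoint of the trace of $\beta$, the segment starts within $O(\epsilon^4)$ of $\Lambda_*'$ and ends within $O(\epsilon^4)$ of $f\,m(\beta w_\sigma)\Lambda_*'$, where $f=a_s\bar f$ has size $O(\Theta)$.

Subtract $s$ from its duration. We obtain an $\epsilon^{1.1}$-loop based at $\Lambda_*'$, of duration at least $2L-1$, whose holonomy $\bar f\,m(\beta w_\sigma)$ is within $\epsilon^{1.1}$ of $\sigma$. Its duration is $O(TL^2)$, and its trace lies in $B(O(\epsilon^{0.44}))\Omega$. Letting $\sigma$ vary gives the required alphabet.
\end{proof}

Start with a sufficiently small $\epsilon_0$, put $\epsilon_{k+1}=\epsilon_k^{1.1}$, and iterate Lemma \ref{lem.Refine}. Let $\Lambda_*^{(k)}$ be the base point of the $k$th alphabet, and $\Omega_k$ the union of its traces. Since $\log(1/\epsilon_k)=1.1^k\log(1/\epsilon_0)$, these traces have total duration $\exp(O(k^2))$. Put $\rho_k=\sum_{j\ge k}\epsilon_j^{0.4}$. The compact sets $B(\rho_k)\Omega_k$ decrease, so $\Omega_k$ converges in the Hausdorff metric to
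\[\Omega_\infty=\bigcap_kB(\rho_k)\Omega_k.\]
We define
\[Z=\{\pi(v):\Lambda\in\Omega_\infty,\ v\in\Lambda\setminus\{0\}\}.\]

\noindent\textbf{Construction of $\balph$:} Let $K\subset H$ be nonempty, compact and connected. Choose a sequence $\kappa_k\in K$ which has every point of $K$ as a limit point, and in which the distance between consecutive terms tends to zero. Fix a ball $U\subset\R^d$ and a large integer $k_0$. We build an infinite sequence of segments for Lemma \ref{lem.Shadow}.

The first is a long segment which starts at $\Lambda_{\balph_0}$, with $\balph_0$ near the center of $U$, and ends in $B(\epsilon_{k_0}^3)\kappa_{k_0}\Lambda_*^{(k_0)}$. It is followed by stages $k=k_0,k_0+1,\ldots$. At the start of stage $k$ we are within $O(\epsilon_k^3)$ of $g\Lambda_*^{(k)}$, for a specified $g\in H$. Let $f$ be the element $f_i$ which Lemma \ref{lem.Shadow} attaches to the last segment chosen so far. We now follow letters of the $k$th alphabet, translated by $g$, and after each letter we multiply $g$ on the right by its holonomy. There are three steps.
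\begin{itemize}
\item[(1)] Bring $g$ to within $8\epsilon_k$ of $\bar f^{-1}\kappa_k$. To do this, divide a shortest path in $H$ from $g$ to this point into $O(\epsilon_k^{-0.4})$ pieces of length at most $\epsilon_k^{0.4}/4$, and use $(\dagger)$ to approach the division points in turn.
\item[(2)] Follow every letter of the alphabet once. This moves $g$ by $O(\epsilon_k^{0.4})$.
\item[(3)] Follow the first half of $\beta$, which leads to $g\Lambda_*^{(k+1)}$.
\end{itemize}
The elements $g$ stay in a compact set depending only on $K$, and stage $k$ uses $O(1/\epsilon_k)$ segments. So $\Theta\ll_K\sum_{k\ge k_0}\epsilon_k^2$, which is as small as we please when $k_0$ is large. Lemma \ref{lem.Shadow} produces a lattice $\ell(\bc)\Lambda_{\balph_0}=\Lambda_{\balph}$, with $\balph=\balph_0-\bc\in U$.

The elements $f_i$ converge to some $a_s\bar f_\infty$, and $\delta(t)\to0$ as $t\to\infty$. Throughout stage $k$, the element $g$ is within $o(1)$ of $\bar f_\infty^{-1}\kappa_k$. Because of step (2), the part of the orbit of $\Lambda_{\balph}$ belonging to stage $k$ is at Hausdorff distance $o(1)$ from $a_s\kappa_k\Omega_k$. The forward orbit is therefore bounded, and $\Omega(\balph)=a_sK\Omega_\infty$. Since $\Omega(\balph)$ is invariant under the flow, we have
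\[\Omega(\balph)=K\Omega_\infty.\]
Thus $\balph$ is badly approximable, and Lemma \ref{lem.Dictionary} gives $\cA=KZ$. The case $K=\{1\}$ shows that $\Omega_\infty$ is invariant, and that $Z$ is closed and does not contain $\bm0$.

\noindent\textbf{Dimension of $Z$:} Fix $R>0$. By Lemma \ref{lem.Dictionary}(b), a point of $Z$ of norm at most $R$ has the form $\pi(v)$, with $v=(x,\by)\in\Lambda\in\Omega_\infty$, $|x|=1$ and $|\by|\le R$. It is within $O_R(\rho_k)$ of $\pi(v')$, where $v'$ is a vector of norm $O_R(1)$ in a lattice of $\Omega_k$. The function $\pi$ is constant along the flow, and all of the $\Omega_k$ lie in one compact set. So each piece of a trace of duration at most $1$ contributes $O_R(1)$ values $\pi(v')$.

Hence the points of $Z$ of norm at most $R$ are covered by $\exp(O_R(k^2))$ balls of radius $O_R(\rho_k)$. As $\log(1/\rho_k)$ is comparable to $1.1^k$, they form a set of box dimension zero.

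In the same way, $\Omega_\infty$ is covered by $\exp(O(k^2))/\rho_k$ balls of radius $O(\rho_k)$, so it has dimension at most $1$. It therefore contains no algebraic lattice, since the orbit closure of such a lattice has dimension at least $2$. The same is then true of $\Omega(\balph)=K\Omega_\infty$. A vector of field type satisfies condition (ii) of Theorem \ref{thm.Criterion}, and hence \eqref{eqn.Contains}. So $\balph$ is not of field type, and the proof of Theorem \ref{thm.Realization} is complete.

\end{document}
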